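# A short construction of bounded degree Borel forests with large Borel chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grebík and Vidnyánszky constructed, without Borel determinacy, bounded degree acyclic Borel graphs with large Borel chromatic number and a $\mathbf\Sigma^1_2$-complete colouring problem. We give a much shorter proof using one explicit graph. Random regular graphs, Friedman's theorem and local-global limits are replaced by one application of Cauchy–Schwarz. We also show that one of their assertions, $\chi_\mu\le3$ for *every* measure $\mu$, fails for their graphs when the target chromatic number is $n\ge5$. We prove it for $n=4$. For larger $n$ we prove it for generic $\mu$, or for any one prescribed $\mu$, and we prove $\chi_\mu\le n-1$ for every $\mu$.

## 1. Introduction

Write $\chi_B$, $\chi_{BM}$ and $\chi_\mu$ for the Borel, Baire measurable and $\mu$-measurable chromatic numbers. All measures are Borel probability measures. A set of vertices is *invariant* if it is a union of connected components.

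### Previous results

Marks [M] used Borel determinacy to construct acyclic $\Delta$-regular Borel graphs with $\chi_B=\Delta+1$. Conley, Jackson, Marks, Seward and Tucker-Drob [CJMST] found hyperfinite examples. By Conley and Miller [CM], these have $\chi_{BM}\le3$, and $\chi_\mu\le3$ for every $\mu$. Brandt, Chang, Grebík, Grunau, Rozhoň and Vidnyánszky [B+] proved that Borel $\Delta$-colourability of acyclic $\Delta$-regular Borel graphs is $\mathbf\Sigma^1_2$-complete for $\Delta\ge3$. Both [CJMST] and [B+] rely on Borel determinacy.

Theorem 1.1 of Grebík and Vidnyánszky [GV] states that for each $n\ge4$ there is a bounded degree acyclic Borel graph with
$$\chi_{BM},\ \chi_\mu\le3<\chi_B=n,$$
whose Borel subgraphs with $\chi_B<n$ form a $\mathbf\Sigma^1_2$-complete set. The point of their proof is that it avoids determinacy. I know of no other such proof.

### The result

**Theorem** (proved without determinacy). *Let $n\ge4$. There is an acyclic Borel graph $H$ on a Polish space $V$, with degrees at most $8(n-1)^3$, such that:*

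**(a)** *$\chi_B(H)=n$.*

**(b)** *The codes of Borel subgraphs of $H$ with Borel chromatic number less than $n$ form a $\mathbf\Sigma^1_2$-complete set. The same holds for induced subgraphs.*

**(c)** *$\chi_{BM}(H)\le3$, and $\chi_\mu(H)\le3$ for a comeager set of measures $\mu$ on $V$. Moreover, given any measure $\mu$ on an uncountable Polish space, some Borel isomorphic copy of $H$ on that space has $\chi_{BM},\chi_\mu\le3$.*

**(d)** *$\chi_\mu(H)\le n-1$ for every measure $\mu$ on $V$.*

**Scope.** Theorem 1.1 of [GV] does not quantify $\mu$. For a given $\mu$, parts (a)–(c) prove it for all $n$. However, [GV, Theorem 3.6] asserts $\chi_\mu\le3$ for all $\mu$ simultaneously. Part (d) gives this stronger form for $n=4$.

*I do not prove the stronger form for $n\ge5$.* It is not established in [GV] either. Section 5 shows that their graph has $\chi_\mu\ge n-1$ for a suitable $\mu$, so (d) is the best bound over all measures that their construction could give. As far as I know, the bound $3$ for all $\mu$ and all $n$ is available only through determinacy.

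### What is new

Two ideas come from [GV]: reduce the degrees of the shift graph by forcing equalities between colours, and decode a colouring by taking a popular colour in each fibre. The simplifications are these.

1. The fibres in [GV] are built from Friedman's second eigenvalue theorem, short cycle estimates for random regular graphs, the expander mixing lemma, and an edge-labelled form of the Hatami–Lovász–Szegedy limit theorem. Our fibre is a Bernoulli shift, and the self-contained Lemma 1 replaces all four results.
2. The finite gadgets and the Borel edge colouring theorem are replaced by $n-1$ explicit partial injections. This gives the degree bound and the exact value of $\chi_B$ at once.
3. The measurable colourings are written down directly.

### Quoted results

Let $X=[\mathbb N]^{\mathbb N}$ and $\sigma x=x\setminus\{\min x\}$. The *shift graph* $S$ on $X$ joins $x$ to $\sigma x$. Besides textbook descriptive set theory [K], we use three facts about this graph of unbounded degree. All three are also used in [GV], and none needs determinacy.

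**(F1)** $S$ has no finite Borel colouring. Indeed, by Galvin and Prikry [GP], some part of any finite Borel partition of $X$ contains all infinite subsets of some $x$, and hence both $x$ and $\sigma x$.

**(F2)** If $B\subseteq X$ is Borel and $\chi_B(S|B)$ is finite, then $\chi_B(S|B)\le3$ [KST, Theorem 5.1].

**(F3)** The closed sets $B\subseteq X$ with $\chi_B(S|B)\le3$ form a $\mathbf\Sigma^1_2$-complete set [TV, Theorem 1.3].

Facts (F2) and (F3) are needed only for (b).

## 2. A mixing lemma

Put $q=n-1$ and $d=4q^2$. Let $F$ be the free group on a set
$$T=T_0\sqcup\dots\sqcup T_{q-1},\qquad |T_j|=d.$$
Call the elements of $T\cup T^{-1}$ *letters*.

The group $F$ acts on $2^F$ by $(gy)(h)=y(g^{-1}h)$, preserving the fair coin measure $\lambda$. Let $Y$ be the set of points with trivial stabiliser. Each $g\ne1$ has infinite order, so its fixed points form a closed null set. Thus $Y$ is an $F$-invariant, conull, dense $G_\delta$ set.

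The next lemma is a weak form of the well-known spectral gap of this action (see [Kes, LN, CK]). We prove it by a projection argument in the style of Powers [P].

**Lemma 1.** *Let $j<q$, and let $A,A'\subseteq Y$ be measurable sets of measure at least $1/q$. Then $tA\cap A'\neq\emptyset$ for some $t\in T_j$.*

*Proof.* The group acts unitarily on the space $L^2_0(\lambda)$ of mean zero functions by $(g\varphi)(y)=\varphi(g^{-1}y)$. This space has the orthonormal Walsh basis
$$w_E(y)=\prod_{h\in E}(-1)^{y(h)}\qquad(E\subseteq F\text{ finite and nonempty}),$$
and $gw_E=w_{gE}$. Since $F$ is torsion-free, $gE=E$ implies $g=1$. Choose one basis vector from each orbit. Every basis vector is then uniquely of the form $gw$ with $w$ chosen. Call the reduced word $g$ its *address*.

For a letter $a$, let $P_a$ be the orthogonal projection onto the closed span of the basis vectors whose address begins with $a$. These projections have mutually orthogonal ranges.

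If a reduced word $g$ does not begin with $t^{-1}$, then $tg$ begins with $t$. Hence $t(\varphi-P_{t^{-1}}\varphi)$ lies in the range of $P_t$. So for all $\varphi,\psi\in L^2_0(\lambda)$,
$$|\langle t\varphi,\psi\rangle|\le\|P_{t^{-1}}\varphi\|\,\|\psi\|+\|\varphi\|\,\|P_t\psi\|.$$
By Cauchy–Schwarz and orthogonality, the sum of the right side over $t\in T_j$ is at most $2\sqrt d\,\|\varphi\|\|\psi\|$. As $2/\sqrt d=1/q$, some $t\in T_j$ satisfies
$$|\langle t\varphi,\psi\rangle|\le\|\varphi\|\|\psi\|/q.$$

Let $\alpha=\lambda(A)$ and $\alpha'=\lambda(A')$, and take $\varphi=1_A-\alpha$ and $\psi=1_{A'}-\alpha'$. Then $\|\varphi\|^2<\alpha$ and $\|\psi\|^2<\alpha'$, so
$$|\lambda(tA\cap A')-\alpha\alpha'|<\sqrt{\alpha\alpha'}/q\le\alpha\alpha'.$$
Therefore $\lambda(tA\cap A')>0$. ∎

## 3. The graph and its Borel colourings

On $U=X\times\mathbb N$ define
$$f_0(x,0)=\bigl(\sigma x,\ q(1+\min x)\bigr),\qquad f_j(x,i)=(x,i+j)\quad(1\le j<q).$$
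The domain of $f_0$ is $X\times\{0\}$. All these maps are injective, since $\sigma x$ and $\min x$ determine $x$.

**Definition.** Let $V=U\times Y$. The Borel graph $H$ on $V$ has the edges
$$(u,y)\sim(f_j(u),ty)\qquad(j<q,\ u\in\operatorname{dom}f_j,\ t\in T_j,\ y\in Y).$$

**Degrees and acyclicity.** Every neighbour of $(u,y)$ has second coordinate $ay$ for some letter $a$. Each letter accounts for at most one neighbour, because the action is free and the $f_j$ are injective. So the degrees are at most $2qd=8q^3$.

For the same reason, a walk that uses a letter and then its inverse must backtrack. A cycle would therefore spell a nonempty reduced word fixing a point of $Y$. Hence $H$ is acyclic.

**Lemma 2.** *For every Borel set $B\subseteq X$,*
$$\chi_B(S|B)\le q\iff\chi_B\bigl(H|(B\times\mathbb N\times Y)\bigr)\le q.$$

*Proof.* If $c$ is a Borel $q$-colouring of $S|B$, colour $(x,i,y)$ by $c(x)+i \bmod q$. Along an $f_j$-edge with $j\ge1$, the colour changes by $j$. The ends of an $f_0$-edge receive the distinct colours $c(x)$ and $c(\sigma x)$.

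Conversely, let $c$ be a Borel $q$-colouring of $H|(B\times\mathbb N\times Y)$. For $u\in B\times\mathbb N$, let $m(u)$ be the least colour $k$ with
$$\lambda\{y:c(u,y)=k\}\ge1/q.$$
The function $m$ is Borel by [K, 17.25]. Whenever $u$ and $f_j(u)$ both lie in $B\times\mathbb N$, we have $m(u)\ne m(f_j(u))$, since otherwise Lemma 1 gives a monochromatic edge.

In particular, any $q$ consecutive terms of $m(x,0),m(x,1),\dots$ are distinct. There are only $q$ colours, so this sequence has period $q$. If $x,\sigma x\in B$, it follows that
$$m(x,0)\ne m\bigl(\sigma x,q(1+\min x)\bigr)=m(\sigma x,0).$$
Thus $x\mapsto m(x,0)$ is a Borel $q$-colouring of $S|B$. ∎

**Proof of (a).** Lemma 2 and (F1) give $\chi_B(H)>q$. For the upper bound, give $(x,i,y)$ the colour $i\bmod q$ if $i>0$, and one extra colour if $i=0$. This is proper on the $f_j$-edges with $j\ge1$, and every $f_0$-edge has exactly one end with $i=0$. So $\chi_B(H)=q+1=n$. ∎

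**Proof of (b).** A coded Borel subgraph is Borel $q$-colourable exactly when there exist $q$ Borel codes whose sets are independent in it and cover its vertices. Being a Borel code, independence and covering are $\mathbf\Pi^1_1$ conditions. So the set in question is $\mathbf\Sigma^1_2$.

A code for $H|(B\times\mathbb N\times Y)$ can be obtained in a Borel way from a closed set $B\subseteq X$. By Lemma 2 and (F2), this induced subgraph is Borel $q$-colourable if and only if $\chi_B(S|B)\le3$. Hardness follows from (F3). ∎

## 4. Measurable colourings

Since $H$ is acyclic, a colouring of an invariant set extends to $V$ by an arbitrary 2-colouring of the remaining components. It therefore suffices to find Borel colourings on invariant comeager or conull Borel sets. Both proofs below use the familiar device of reserving one colour for an independent set of markers (compare [KST, CM]).

**Proof of (c).** Let $\Gamma$ be the graph on $Y$ joining $y$ to $ay$ for each letter $a$. The projection $V\to Y$ is a homomorphism from $H$ to $\Gamma$. The map $g\mapsto g^{-1}y$ identifies the Cayley tree of $F$ with the component of $y$.

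Let $I$ be the set of $y\in Y$ that equal $1$ at the identity and $0$ at every letter. Thus $g^{-1}y\in I$ exactly when $y$ is $1$ at $g$ and $0$ at all neighbours $ga$ of $g$. In particular, $I$ is independent in $\Gamma$.

Let $Y^*$ be the invariant Borel set of those $y$ whose component splits into finite pieces when $I$ is removed. For comeager many $y$ there are infinitely many $r$ such that $y$ is $1$ on all reduced words of length $r$ and $0$ on all those of length $r\pm1$. For each such $r$, the whole sphere of radius $r$ about $y$ lies in $I$. Hence $Y^*$ is comeager.

On $Y^*$, give $I$ the colour $2$. Colour each remaining finite tree by the parity of the distance from its least point in a fixed Borel linear order. Pulling back gives a Borel 3-colouring of $H$ on the invariant comeager set $V^*=U\times Y^*$.

So $\chi_{BM}(H)\le3$, and $\chi_\mu(H)\le3$ whenever $\mu(V^*)=1$. These measures are comeager in the weak topology, because $\{\mu:\mu(O)>1-\varepsilon\}$ is open and dense for every dense open $O\subseteq V$ and every $\varepsilon>0$.

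Finally, let $\mu$ be a given measure on an uncountable Polish space $Z$. Among continuum many disjoint Cantor sets in $Z$, choose one, $N$, that is null and nowhere dense. Both $V^*$ and $V\setminus V^*$ are uncountable, the latter by (a). So there is a Borel isomorphism $V\to Z$ taking $V^*$ onto $Z\setminus N$. The image of $H$ is the required copy. ∎

**Proof of (d).** Let $\nu$ be the projection of $\mu$ to $X$. Partition $\mathbb N$ into consecutive finite intervals $L_0,L_1,\dots$, each so long that
$$\nu\{x:|x\cap L_k|<2\}<2^{-k}.$$
Let $B$ be the set of $x$ with $|x\cap L_k|\ge2$ for all large $k$. It is Borel and $S$-invariant, and it is conull by Borel–Cantelli.

Let $J$ consist of those $x\in B$ that have exactly two elements in the first interval they meet. If $x\in J$ then $\sigma x\notin J$. Every $x\in B$ has $\sigma^r x\in J$ for some $r\ge0$. Give $J$ the colour $2$, and colour every other $x\in B$ by the parity of the least such $r$. This is a Borel 3-colouring of $S|B$.

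By Lemma 2, $H$ has a Borel $q$-colouring on the invariant conull set $B\times\mathbb N\times Y$. ∎

This completes the proof of the Theorem.

## 5. The assertion about all measures in [GV]

This section is not needed for the Theorem. It justifies the statement on scope in Section 1. Numbering refers to the arXiv version of [GV], where the parameter called $n$ in Section 3 is our $q$.

**Proposition.** *Let $\mathcal H$ be the graph constructed in [GV, Theorem 3.6] to have no Borel $q$-colouring. Then $\chi_\mu(\mathcal H)\ge q$ for some measure $\mu$. The same holds for our graph $H$.*

*Proof.* The graph $\mathcal H$ has one fibre, a copy of a probability space $(Y',\lambda')$, over each vertex of a base graph. By [GV, Theorem 3.3(2)] and the definition of $\mathcal H$, any two sets of measure at least $1/q$ in fibres over adjacent vertices are joined by an edge.

The base graph contains a clique $Q$ of size $q$, because the gadget of [GV, Lemma 3.2] joins a vertex to all vertices of a $K_{q-1}$. Let $\mu$ be the product of the uniform measure on $Q$ with $\lambda'$.

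Suppose there is a $\mu$-measurable colouring with $q-1$ colours. In each of the $q$ fibres over $Q$, choose a colour of measure at least $1/q$. Two fibres choose the same colour, and this gives a monochromatic edge, a contradiction.

For $H$, argue in the same way with $Q=\{x\}\times\{0,\dots,q-1\}$ and Lemma 1. ∎

So the bound $\chi_\mu(\mathcal H)\le3$ for all $\mu$ fails as soon as $q\ge4$. The argument in [GV] starts from a measurable 3-colouring of the shift graph, but extending that colouring over the gadgets takes $q$ colours. Whether the bound $3$ for all measures can be reached for every $n$ without Borel determinacy appears to be open.

## References

[B+] S. Brandt, Y.-J. Chang, J. Grebík, C. Grunau, V. Rozhoň, Z. Vidnyánszky, *On homomorphism graphs*, Forum Math. Pi 12 (2024), e10.

[CJMST] C. Conley, S. Jackson, A. Marks, B. Seward, R. Tucker-Drob, *Hyperfiniteness and Borel combinatorics*, J. Eur. Math. Soc. 22 (2020), 877–892.

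[CK] C. Conley, A. Kechris, *Measurable chromatic and independence numbers for ergodic graphs and group actions*, Groups Geom. Dyn. 7 (2013), 127–180.

[CM] C. Conley, B. Miller, *A bound on measurable chromatic numbers of locally finite Borel graphs*, Math. Res. Lett. 23 (2016), 1633–1644.

[GP] F. Galvin, K. Prikry, *Borel sets and Ramsey's theorem*, J. Symbolic Logic 38 (1973), 193–198.

[GV] J. Grebík, Z. Vidnyánszky, *Ramsey, expanders, and Borel chromatic numbers*, arXiv:2205.01839.

[K] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Kes] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959), 336–354.

[KST] A. Kechris, S. Solecki, S. Todorčević, *Borel chromatic numbers*, Adv. Math. 141 (1999), 1–44.

[LN] R. Lyons, F. Nazarov, *Perfect matchings as IID factors on non-amenable groups*, European J. Combin. 32 (2011), 1115–1125.

[M] A. Marks, *A determinacy approach to Borel combinatorics*, J. Amer. Math. Soc. 29 (2016), 579–600.

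[P] R. Powers, *Simplicity of the $C^\ast$-algebra associated with the free group on two generators*, Duke Math. J. 42 (1975), 151–156.

[TV] S. Todorčević, Z. Vidnyánszky, *A complexity problem for Borel graphs*, Invent. Math. 226 (2021), 225–249.
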